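# A short proof of the curvature theorem for differentiable Hilbert modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mesland, Rennie and van Suijlekom showed that the curvature operator of a $C^2$-connection on a Hilbert $C^*$-module is the represented square of the connection. We derive this identity from one series expansion and a two-line calculation, without their relative bound on the anticommutator. Their theorem also says that, modulo junk forms, the curvature depends only on the represented connection. We prove this when the two components of a $C^2$-connection agree as universal connections, as they do in all their constructions. We prove it for every $C^2$-connection if junk forms may have Lipschitz coefficients. An example shows that it is false without some such qualification.

## 1. Introduction

The main theorem of Mesland, Rennie and van Suijlekom [MRS, Theorem 2.21] concerns a $C^2$-connection $(\nabla,\nabla^S)$ on a Hilbert module with a vertical operator $S$, over a $C^2$-Kasparov module $(\mathcal B,Y,T)$. Statements and numbering refer to the arXiv version. The theorem makes three assertions.

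1. The curvature operator $R=(1\otimes_\nabla T)(1\otimes_{\nabla^S}T)-1\otimes_{\nabla^S}T^2$ equals the represented curvature $\pi_T(\nabla\circ\nabla^S)$.
2. Each $R(x)$ is a bounded, module-valued two-form.
3. Modulo junk forms, $R$ depends only on the represented connection $\nabla_T$.

**Previous work.** For finitely generated projective modules, curvature and junk are classical [Co, VI.1]; see [MR] for a recent treatment. For general Hilbert modules, the only proof I know is the original one. It has four stages:

- represent forms on the graph space of $T$ and prove an anticommutator identity for completed forms [MRS, 1.6, 1.10, 1.11];
- prove injectivity and domain results for Sobolev modules [MRS, 2.12, 2.13, 2.18];
- extend the connection to a map into a triple Haagerup tensor product [MRS, 2.15];
- compare that map with $1\otimes_\nabla T$ [MRS, 2.20].

**What is new.**

*A shorter proof.* Following Cuntz and Quillen [CQ], regard a universal connection as a splitting of the multiplication map, and write $\gamma x\otimes1+\nabla^Sx=\sum w_k\otimes b_k$. Then
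$$
(1\otimes_\nabla T)(x\otimes y)=\sum w_k\otimes Tb_ky,\qquad
(1\otimes_{\nabla^S}T^2)(x\otimes y)=\sum\gamma w_k\otimes T^2b_ky .
$$
Applying $1\otimes_\nabla T$ term by term to the first series gives the second series plus the curvature. A short closability argument justifies this, and the four stages above are not needed. Section 3 is the complete proof of assertions 1 and 2.

*A weaker hypothesis.* That proof does not use the relative bound on the anticommutator of $S$ and $1\otimes_\nabla T$. The definition of $R$ in [MRS] relies on this bound.

*A proof and a correction of assertion 3.* The last line of the original proof treats an element of $\ker(1\otimes\pi_T)$ as if its second leg lay in $\ker\pi_T$. This step is not justified. In fact, on a literal reading of the definitions, **assertion 3 is false** (Section 5). Those definitions require $\nabla$ and $\nabla^S$ to agree only after applying $\pi_T$. Section 4 proves the original conclusion when they agree as universal connections. It also proves assertion 3 under the literal hypotheses, with Lipschitz coefficients allowed in the junk forms.

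No result of [MRS] is used.

## 2. Definitions and statement

### Haagerup tensor products

We use the following standard facts [BL, §1.5]. The product $\otimes^h$ is associative and functorial for completely bounded (cb) maps. Multiplication of operators is completely contractive on it.

Call a sequence in an operator space a *row* if the finite rows formed by its terms $m,\dots,n$ tend to zero in norm as $m,n\to\infty$. Define *columns* likewise. For a row $(v_k)$ and a column $(b_k)$, the series $\sum v_k\otimes b_k$ converges in the Haagerup norm. Every element of a Haagerup tensor product has such an *expansion* [BL, Proposition 1.5.6].

### The base

Let $T$ be an odd self-adjoint regular operator on a graded Hilbert module $Y$. Let $\mathcal B\subset\mathbb B(Y)$ be a unital $*$-algebra of even operators, with norm closure $B$. Write $da=[T,a]$.

Let $\mathcal L$ be the algebra of those $a\in B$ that preserve $\operatorname{Dom}T$ and for which $da$ extends to an element of $\mathbb B(Y)$. It is an operator algebra through $a\mapsto\left(\begin{smallmatrix}a&0\\ da&a\end{smallmatrix}\right)$. We assume $\mathcal B\subset\mathcal L$ and let $\mathcal B_1$ be its closure there.

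The $C^2$-condition says that each $b\in\mathcal B$ maps a fixed core for $T^2$ into $\operatorname{Dom}T^2$, and that $[T^2,b](T\pm i)^{-1}$ is bounded. Let $\mathcal B_2\subset\mathcal B_1$ be the resulting operator $*$-algebra completion of $\mathcal B$ [MRS, §1.1]. By the definition of its norm, the inclusion into $\mathcal B_1$ and the map $q(b)=[T^2,b](T+i)^{-1}$ are completely contractive. Since $T$ and $T^2$ are closed, $\mathcal B_2$ preserves $\operatorname{Dom}T^2$, and on that domain
$$
Tb=bT+db,\qquad T^2b=bT^2+q(b)(T+i).\tag{1}
$$

Let $\Omega^1_u(\mathcal A,\mathcal B_2)$ be the kernel of multiplication on $\mathcal A\otimes^h\mathcal B_2$, and put $\delta b=1\otimes b-b\otimes1$. An element $\sum a_k\otimes b_k$ of this kernel equals $\sum a_k\delta b_k$. So the forms $a\,\delta b$ span a dense subspace. Put $\pi_T(a\,\delta b)=a\,db$.

Let $\Omega_T^1$ and $\Omega_T^2$ be the closed spans of the operators $a\,db$ and $a\,db\,db'$, where $a\in B$ and $b,b'\in\mathcal B_1$. For $\mathcal A=\mathcal B_1$ or $\mathcal L$, define the junk forms by
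$$
\mathcal J(\mathcal A)=\overline{\Big\{\sum da_k\,db_k\ :\ \sum a_k\otimes b_k\in\mathcal A\otimes^h\mathcal B_2,\ \ \sum a_kb_k=0,\ \ \sum a_k\,db_k=0\Big\}}.
$$
This is a left $B$-module, because $a\sum da_k\,db_k=\sum d(aa_k)\,db_k$ for $a\in\mathcal B$. The junk space of [MRS] is $\mathcal J(\mathcal B_1)$.

### The module

Let $X$ be a Hilbert $B$-module with grading $\gamma$, and let $S$ be an odd self-adjoint regular operator on $X$. Let $\mathcal X$ be a graded $\mathcal B_2$-submodule that is a core for $S$ and satisfies $\langle\mathcal X,\mathcal X\rangle\subset\mathcal B_2$. This is a $C^{(1,2)}$-module [MRS, 2.5, 2.17]. Except in part (d) of the theorem, density of $\mathcal X$ can replace the core property.

Put $E=X\otimes_BY$ and $|x\rangle y=x\otimes y$. We also write $S$ and $\gamma$ for $S\otimes1$ and $\gamma\otimes1$, and we put $r=(S+i)^{-1}$.

Let $X^S$ and $E^S=X^S\otimes_BY$ be the completions of $X$ and $E$ in the norm $\|r\,\cdot\,\|$. Both $r$ and $r^*$ extend to unitaries $X^S\to X$ and $E^S\to E$. For $f\in\operatorname{Dom}S$, the map $\langle f|=\langle f,\cdot\rangle$ extends to the completion by
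$$
\langle f,\xi\rangle=\langle(S+i)f,\,r^*\xi\rangle.\tag{2}
$$

### Connections

A connection is a linear map satisfying $\nabla\gamma=(\gamma\otimes1)\nabla$ and $\nabla(xb)=\nabla(x)b+\gamma x\otimes\delta b$. Let
$$
\nabla:\mathcal X\to X\otimes^h_B\Omega^1_u(B,\mathcal B_2)
$$
be a Hermitian connection. With the involution $(a\otimes b)^*=b^*\otimes a^*$ on $B\otimes^hB$, this means
$$
\langle z,\nabla x\rangle-\langle x,\nabla z\rangle^*=\delta\langle\gamma z,x\rangle.\tag{3}
$$
Put $\nabla_T=(1\otimes\pi_T)\nabla$. Let $D=1\otimes_\nabla T$ be the closure in $E$ of
$$
x\otimes y\mapsto\gamma x\otimes Ty+\nabla_T(x)y\qquad(x\in\mathcal X,\ y\in\operatorname{Dom}T).
$$

Let $W=\mathcal X^S_{\nabla_T}$ be the operator space completion of $\mathcal X$ in the norm
$$
\max\big(\|x\|_{X^S},\ \|\nabla_Tx\|_{X^S\otimes^h_B\Omega^1_T}\big).
$$
Thus $w\mapsto|w\rangle$ and $w\mapsto\nabla_Tw$ are complete contractions $W\to\mathbb B(Y,E^S)$. The Leibniz rule
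$$
\nabla_T(wa)=\nabla_T(w)a+|\gamma w\rangle\,da
$$
shows that the module action extends to a cb map $W\otimes^h\mathcal B_1\to W$, and the rule persists by continuity.

Now let $\nabla^S:\mathcal X\to W\otimes^h_{\mathcal B_1}\Omega^1_u(\mathcal B_1,\mathcal B_2)$ be a second connection. The operators $\nabla^S_T(x)$, $\nabla^S_{T^2}(x)$ and $\pi_T(\nabla\circ\nabla^S)(x)$ are the images of $\nabla^Sx$ under the continuous linear maps that send $w\otimes a\,\delta b$ to
$$
|w\rangle a\,db,\qquad|\gamma w\rangle a\,[T^2,b],\qquad\nabla_T(w)\,a\,db+|\gamma w\rangle\,da\,db,\tag{4}
$$
respectively. The middle operator acts on $\operatorname{Dom}T$. These are the formulas of [MRS, 2.15, 2.16, 2.20]. We construct the three maps in Step 2 below. Put
$$
(1\otimes_{\nabla^S}T^2)(x\otimes y)=x\otimes T^2y+\nabla^S_{T^2}(x)y .
$$
By the Leibniz rule, this operator and $D$ are balanced over $\mathcal B_2$.

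The pair $(\nabla,\nabla^S)$ is a *$C^2$-connection* [MRS, 2.10, 2.14, 2.17] if $\nabla^S_T(x)=\nabla_T(x)$ for all $x\in\mathcal X$, the operator $D$ is self-adjoint and regular, and the following hold.

- **(V1)** The operators $(S\pm i)^{-1}$ map $\operatorname{Dom}D$ into
$$\mathcal F=\{f\in\operatorname{Dom}S\cap\operatorname{Dom}D:\ Sf\in\operatorname{Dom}D,\ Df\in\operatorname{Dom}S\}.$$
- **(V2)** The operator $K=SD+DS$ on $\mathcal F$ is bounded for the graph norm of $S$.

Call the pair *coherent* if $\nabla x$ and $\nabla^Sx$ have the same image in $X^S\otimes^h_B\Omega^1_u(B,\mathcal B_2)$ for every $x$. All pairs constructed in [MRS] are coherent, since both members come from one universal connection; see 2.28, Section 3, 4.4 and 5.13 there.

**Theorem.** *Let $(\nabla,\nabla^S)$ be a $C^2$-connection and let $x\in\mathcal X$.*

**(a)** *The operator $D$ is closable in $E^S$, with closure $\bar D$. The curvature operator $R=\bar DD-1\otimes_{\nabla^S}T^2$ is defined on $\mathcal X\otimes^{\rm alg}_{\mathcal B_2}\operatorname{Dom}T^2$, and there*
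$$R=\pi_T(\nabla\circ\nabla^S).$$

**(b)** *The operator $R(x):y\mapsto R(x\otimes y)$ belongs to $X^S\otimes^h_B\Omega^2_T\subset\mathbb B(Y,E^S)$, and $R$ extends to $\mathcal X\otimes^{\rm alg}_{\mathcal B_2}Y$.*

*Let $(\nabla',\nabla'^S)$ be another $C^2$-connection with $\nabla'_T=\nabla_T$, and let $R'$ be its curvature operator.*

**(c)** *One always has $(R-R')(x)\in X^S\otimes^h_B\mathcal J(\mathcal L)$.*

**(d)** *If both pairs are coherent, then $(R-R')(x)\in X^S\otimes^h_B\mathcal J(\mathcal B_1)$.*

*Parts (a) and (b) hold without (V2).*

## 3. Proof of (a) and (b)

**Step 1: closability.** For $f\in\mathcal F$ and $\xi\in\operatorname{Dom}D$ we have
$$
\langle Df,\xi\rangle=\langle f,D\xi\rangle.\tag{5}
$$
Both $f$ and $Df$ lie in $\operatorname{Dom}S$. So if $\xi_n\to0$ and $D\xi_n\to\zeta$ in $E^S$, then $\langle f,\zeta\rangle=0$. By (2) and (V1), $r^*\zeta$ is orthogonal to the dense submodule $\operatorname{Dom}D$, so $\zeta=0$.

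Thus $\bar D$ exists, and (5) extends to it. By the definition of $W$,
$$
\bar D(w\otimes y)=\gamma w\otimes Ty+\nabla_T(w)y\qquad(w\in W,\ y\in\operatorname{Dom}T).\tag{6}
$$

**Step 2: the expansion.** The module action gives a bounded map
$$
\mu:W\otimes^h_{\mathcal B_1}\Omega^1_u(\mathcal B_1,\mathcal B_2)\to W\otimes^h\mathcal B_2,\qquad
\mu(w\otimes a\,\delta b)=wa\otimes b-wab\otimes1 .
$$
The four maps that send $w\otimes b$ to
$$
wb,\qquad|w\rangle\,db,\qquad|\gamma w\rangle[T^2,b],\qquad\nabla_T(w)\,db
$$
are bounded on $W\otimes^h\mathcal B_2$. Indeed, the first is the module action and the others are products of cb maps. Composed with $\mu$, the first gives zero and the other three give the maps (4).

Choose an expansion
$$
\gamma x\otimes1+\mu(\nabla^Sx)=\sum w_k\otimes b_k
$$
and apply the four maps. This gives
$$
\begin{aligned}
\sum w_kb_k&=\gamma x, &\qquad \sum|w_k\rangle\,db_k&=\nabla_T(x),\\
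\sum|\gamma w_k\rangle[T^2,b_k]&=\nabla^S_{T^2}(x), &\qquad \sum\nabla_T(w_k)\,db_k&=\pi_T(\nabla\circ\nabla^S)(x).
\end{aligned}\tag{7}
$$
Apply $\nabla_T$ to the first identity, which holds in $W$, and subtract $\gamma$ times the second. What remains is
$$
\sum\nabla_T(w_k)\,b_k=0.\tag{8}
$$

**Step 3: the calculation.** Let $y\in\operatorname{Dom}T^2$. By (1), the sequences $(Tb_ky)$ and $(T^2b_ky)$ are columns in $Y$. The sequences $(|w_k\rangle)$ and $(\nabla_Tw_k)$ are rows of operators. Hence all the series below converge in $E^S$. By (7),
$$
D(x\otimes y)=\sum w_k\otimes Tb_ky,\qquad(1\otimes_{\nabla^S}T^2)(x\otimes y)=\sum\gamma w_k\otimes T^2b_ky .
$$
Since $\bar D$ is closed, the first sum lies in its domain and we may apply (6) term by term:
$$
\begin{aligned}
\bar DD(x\otimes y)&=\sum\gamma w_k\otimes T^2b_ky+\sum\nabla_T(w_k)\,(b_kTy+db_k\,y)\\
&=(1\otimes_{\nabla^S}T^2)(x\otimes y)+\pi_T(\nabla\circ\nabla^S)(x)\,y .
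\end{aligned}
$$
The second line uses (8) and (7). This proves (a).

**Step 4: two-forms.** The inclusion in (b) is a standard fact, proved by Blecher's factorisation argument [Bl].

**Lemma 1.** *Let $Z$ be a Hilbert $B$-module and $N\subset\mathbb B(Y)$ a closed left $B$-submodule. Then $z\otimes n\mapsto|z\rangle n$ embeds $Z\otimes^h_BN$ isometrically in $\mathbb B(Y,Z\otimes_BY)$. An element $\Delta\in Z\otimes^h_B\mathbb B(Y)$ lies in $Z\otimes^h_BN$ if $\langle v|\Delta\in N$ for a dense set of $v\in Z$.*

*Proof.* The map is contractive. The compact operators on $Z$ have an approximate unit of contractions $e=\sum_{j=1}^m|v_j\rangle\langle v_j|$. For any tensor $\Delta$,
$$
\sum_jv_j\otimes\langle v_j|\Delta=(e\otimes1)\Delta\longrightarrow\Delta .
$$
The Haagerup norm of the left side is at most the operator norm of $\Delta$, which proves the first claim. In the second claim, $\langle v|\Delta\in N$ for all $v$ by continuity, so the left side lies in $Z\otimes^h_BN$. ∎

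The series $R(x)=\sum\nabla_T(w_k)\,db_k$ converges in norm, and its terms lie in $X^S\otimes^h_B\Omega^2_T$. Since $R$ is balanced, $R(xb)=R(x)b$ on $\operatorname{Dom}T^2$, and hence on $Y$. This proves (b). ∎

## 4. Proof of (c) and (d)

The two connections have the same $W$ and the same $D$. Put
$$
\Delta=(R-R')(x),\qquad\eta=\mu(\nabla^Sx-\nabla'^Sx).
$$
By (a) and Step 2, every expansion $\eta=\sum w_k\otimes b_k$ satisfies
$$
\sum w_kb_k=0,\qquad\sum|w_k\rangle\,db_k=0,\qquad\sum\nabla_T(w_k)\,db_k=\Delta.\tag{9}
$$
We turn these relations into junk by pairing them with a vector $u$.

By (V2), $Kr$ extends to a bounded operator on $E$. It is adjointable, because $K$ is symmetric on the dense submodule $\mathcal F$.

**Lemma 2.** *Let $z\in\mathcal X$ and $w\in W$. Suppose that either*

1. *$u=rz$ and $L=r^*\big(Kr|z\rangle-\nabla_Tz\big)$; or*
2. *$u=z$, $L=\nabla_Tz$, and the image of $w$ in $X^S$ lies in $X$.*

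*Then $\langle\gamma u,w\rangle\in\mathcal L$, and*
$$
d\langle\gamma u,w\rangle=\langle u|\nabla_T(w)-L^*|w\rangle.\tag{10}
$$

In case 1 the operator $L^*$ ends in the factor $r$, so it extends to $E^S$.

*Proof.* For $f\in\mathcal F$ and $\lambda>0$, the definition of $K$ gives
$$
Df=(S-i\lambda)^{-1}\big(Kf-D(S+i\lambda)f\big).\tag{11}
$$
Let $y,y'\in\operatorname{Dom}T$, and put $f=u\otimes y'$ and $\xi=w\otimes y$. In both cases
$$
Df=\gamma u\otimes Ty'+Ly'.
$$
In case 2 this is the definition of $D$. In case 1 it follows from (11) with $\lambda=1$ and from $r^*\gamma=-\gamma r$.

Suppose that $\langle Df,\xi\rangle=\langle f,\bar D\xi\rangle$. With $a=\langle\gamma u,w\rangle$, formula (6) turns this into
$$
\langle Ty',ay\rangle=\big\langle y',\ aTy+\langle u|\nabla_T(w)y-L^*|w\rangle y\big\rangle .
$$
Since $T$ is self-adjoint, the lemma follows.

In case 1 we have $f\in\mathcal F$, so the supposition is (5). In case 2 we have $\xi\in E$, so it suffices to approximate $f$ by elements of $\mathcal F$ in the graph norms of both $S$ and $D$. We use the usual resolvent regularisation $f_\lambda=i\lambda(S+i\lambda)^{-1}f$; compare [LM].

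The unitary $U=1-2ir$ preserves $\operatorname{Dom}D$, and $DU-U^*D=-2ir^*Kr$ by (11). Hence $\|DU^nf\|=O(n)$. Therefore
$$
(S+i\lambda)^{-1}f=\frac2{\lambda+1}\,r\sum_{n\ge0}\Big(\frac{\lambda-1}{\lambda+1}\Big)^nU^nf\ \in\ r\operatorname{Dom}D\subset\mathcal F .
$$
As $\lambda\to\infty$, we have $f_\lambda\to f$ in $\operatorname{Dom}S$, so $Kf_\lambda$ stays bounded. Then (11) gives $Df_\lambda=(S-i\lambda)^{-1}(Kf_\lambda-i\lambda Df)\to Df$. ∎

**Proof of (c).** Let $u\in r\mathcal X$ and $a_k=\langle\gamma u,w_k\rangle$. By (10), $(a_k)$ is a row in $\mathcal L$. By (9) and (10),
$$
\sum a_kb_k=0,\qquad\sum a_k\,db_k=0,\qquad\sum da_k\,db_k=\langle u|\Delta.\tag{12}
$$
So $\langle u|\Delta\in\mathcal J(\mathcal L)$. The vectors $u$ form a core for $S$. By (2), the maps $\langle u|$ are therefore the $X^S$-inner products with a dense set of vectors. Lemma 1 finishes the proof. ∎

**Proof of (d).** We repeat this argument with $u\in\mathcal X$, after choosing the expansion so that $a_k\in\mathcal B_1$.

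Let $V\subset W\oplus X$ consist of the pairs $(w,v)$ that have the same image in $X^S$ and satisfy $\langle\mathcal X,v\rangle\subset\mathcal B_1$. By case 2 of Lemma 2, $V$ is closed, and $(w,v)\mapsto\langle\gamma u,v\rangle$ is a cb map $V\to\mathcal B_1$ for each $u\in\mathcal X$.

Let $\eta_0\in X\otimes^h\mathcal B_2$ be the image of $\nabla x-\nabla'x$ under the analogue of $\mu$, and put
$$
\zeta=(\eta,\eta_0)\in(W\oplus X)\otimes^h\mathcal B_2 .
$$
For every $\phi\in B^*$, the slice $(1\otimes\phi)\zeta$ lies in $V$. Its two components agree in $X^S$ by coherence. Moreover, for $z\in\mathcal X$, identity (3) gives
$$
(\langle z|\otimes1)\eta_0=\omega^*,\qquad\text{where }\ \omega=\langle x,(\nabla-\nabla')z\rangle\in B\otimes^h\mathcal B_2 .
$$
The involution exchanges the two legs, so $(1\otimes\phi)(\omega^*)\in\mathcal B_2$.

We now change basis, as in Smith's work on slice maps [Sm]. Take any expansion $\zeta=\sum g_k\otimes b_k$. For $\alpha\in\ell^2$ put
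$$
g(\alpha)=\sum\alpha_kg_k,\qquad b(\alpha)=\sum\bar\alpha_kb_k .
$$
Let $H\subset\ell^2$ be the closure of $\{(\phi(b_k))_k:\phi\in B^*\}$. We have just shown that $g(H)\subset V$. If $\alpha\perp H$, then every $\phi$ kills $b(\alpha)$, so $b(\alpha)=0$.

A unitary change of basis in $\ell^2$ turns an expansion into another expansion of the same tensor. This is clear for finite sums and follows in general by continuity. So for an orthonormal basis $(\alpha^j)$ of $H$,
$$
\zeta=\sum_j g(\alpha^j)\otimes b(\alpha^j)
$$
is an expansion whose row lies in $V$.

Use its first component as the expansion of $\eta$ in (9). For $u\in\mathcal X$, the elements $a_k=\langle\gamma u,w_k\rangle$ now form a row in $\mathcal B_1$. The series $\sum|w_k\rangle\,db_k$ now converges in $\mathbb B(Y,E)$, so (12) follows from (9) and (10) as before. Thus $\langle u|\Delta\in\mathcal J(\mathcal B_1)$ for all $u$ in the core $\mathcal X$, and Lemma 1 applies. ∎

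**Remark.** If $S$ is bounded, as in the finitely generated setting of [MRS, §3], then (d) needs no coherence. Case 2 of Lemma 2 applies to every $w\in W$, and $\langle\gamma u,w\rangle\in\mathcal B_1$ because $\mathcal X$ is dense in $W$.

## 5. Coherence cannot be dropped from (d)

This section is not used in the proof of the theorem. It shows why assertion 3 must be qualified.

**Proposition.** *There are a $C^2$-spectral triple, a $C^{(1,2)}$-module and two $C^2$-connections with $\nabla=\nabla'$ such that $(R-R')(x)\notin X^S\otimes^h_B\mathcal J(\mathcal B_1)$ for some $x\in\mathcal X$.*

*Proof.* Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices.

**The spectral triple.** We take a direct sum of finite-dimensional triples, in the spirit of [CI]. Let
$$
M=[0,1]\cup\{2\}\cup\{2+2^{-n}:n\ge1\},
$$
and let $\mathcal B$ consist of the restrictions to $M$ of smooth functions on $\mathbb R$. Consider the following countable family of weighted graphs with vertices in $M$:

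- for each pair of rationals $s<t$ in the same gap of the Cantor set, a single edge between them of weight $1/(t-s)$;
- for each $n\ge1$, the path with vertices $p_0=0$, $p_1=2$, $p_2=2+2^{-n}$, $p_3=3^{-n}$ and successive weights $1,2^n,1$.

Enumerate their weighted adjacency matrices as $G_1,G_2,\dots$, and put $m_j=j+\|G_j\|$. Define
$$
Y_j=\ell^2(\text{vertices of graph }j)\otimes\mathbb C^2,\qquad T_j=G_j\otimes\sigma_1+m_j\otimes\sigma_2 .
$$
Let $Y=\bigoplus Y_j$, graded by $\sigma_3$, and let $T=\bigoplus T_j$. Functions act by evaluation at the vertices.

The $(s,t)$ entry of $db$ is the weight of that edge times $(b(t)-b(s))\sigma_1$. So $db$ is bounded for $b\in\mathcal B$. Since $T_j^2=G_j^2+m_j^2$, the resolvent of $T$ is compact, and
$$
\|[T_j^2,b](T_j\pm i)^{-1}\|\le2\|G_j\|\,\|db\|/m_j\le2\|db\| .
$$
We therefore have a $C^2$-spectral triple, with $B=C(M)$.

The gaps are dense in $[0,1]$, so $\sup_{[0,1]}|b'|\le\|db\|$ for smooth $b$. Hence every $a\in\mathcal B_1$ is Lipschitz on $[0,1]$, with constant at most $\|da\|$.

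**A test for junk.** Fix a unit vector in $\mathbb C^2$, and let $\ell_n$ be the corresponding $(p_0,p_2)$ matrix coefficient in the $n$th path. Then $\|\ell_n\|=1$ and
$$
\ell_n(da\,db)=2^n\big(a(p_1)-a(p_0)\big)\big(b(p_2)-b(p_1)\big).
$$
Suppose $\omega=\sum a_k\otimes b_k\in\mathcal B_1\otimes^h\mathcal B_2$ satisfies $\sum a_kb_k=\sum a_k\,db_k=0$. Then $F(s,t)=\sum a_k(s)b_k(t)$ vanishes when $s,t$ are equal or adjacent. Consequently
$$
\ell_n\Big(\sum da_k\,db_k\Big)=-2^nF(p_0,p_2)=2^n\big(F(p_3,p_2)-F(p_0,p_2)\big).
$$
The slice $F(\cdot,p_2)$ lies in $\mathcal B_1$ and has norm at most $\|\omega\|$. So the last expression has modulus at most $(2/3)^n\|\omega\|$. Passing to the closure,
$$
\ell_n(Q)\to0\qquad\text{for every }Q\in\mathcal J(\mathcal B_1).\tag{13}
$$

Let $\chi$ be the indicator function of $M\setminus[0,1]$, and put $h(t)=(t-2)\chi(t)$. Both lie in $\mathcal B$. Let $c$ be the Cantor function on $[0,1]$, extended by zero. It is constant on each gap, and $c(3^{-n})=2^{-n}$. Checking edge by edge gives
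$$
dc=\chi\,dh\,\chi-dh,\qquad(1-\chi)\,dh-c\,d\chi=0.\tag{14}
$$
The operator $Q_0=d\chi\,dh+dc\,d\chi$ satisfies $\ell_n(Q_0)=1$ for all $n$. By (13), $Q_0\notin\mathcal J(\mathcal B_1)$. We shall realise $Q_0$ as a difference of curvatures.

**The module.** Choose real $c_n\in\mathcal B$ such that $f_n=c-c_n$ satisfies $\|f_n\|\le4^{-n}$. The algebraic universal forms
$$
\theta_n=\chi\,\delta h\,\chi-\delta h-\delta c_n
$$
satisfy $\theta_n^*=-\theta_n$ and $\pi_T\theta_n=df_n$. Choose $\varepsilon_n>0$ with $\sum\varepsilon_n\|\theta_n\|_{\mathcal B_2\otimes^h\mathcal B_2}<\infty$.

Let $X_0$ be the standard Hilbert $B$-module with basis $e_0,e_1,\dots$ and matrix units $e_{mn}$, trivially graded. Let $\mathcal X_0$ be the algebraic $\mathcal B_2$-span of the basis. Define a Hermitian connection by
$$
\nabla e_0=-\sum_{n\ge1}\varepsilon_ne_n\otimes\theta_n,\qquad\nabla e_n=\varepsilon_ne_0\otimes\theta_n\quad(n\ge1).
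$$
Its operator is $D_0=T+A$, where $A=\sum\varepsilon_n\,df_n\,(e_{0n}-e_{n0})$ is bounded and self-adjoint. Put $S_0=\Lambda-P$, where
$$
\Lambda e_0=0,\qquad\Lambda e_n=2^n\varepsilon_n^{-1}e_n\quad(n\ge1),\qquad P=\sum_{n\ge1}2^nf_n\,(e_{0n}+e_{n0}).
$$
The operator $P$ is bounded and self-adjoint. So $S_0$ is self-adjoint and regular, with core $\mathcal X_0$.

All these operators respect the decomposition $X_0\otimes_BY=\bigoplus_j\ell^2\otimes Y_j$. On the $j$th summand, $D_0$ is bounded and $\|[T_j,f_n]\|\le2\|T_j\|4^{-n}$. There $A$ maps into $\operatorname{Dom}\Lambda$, and $A\Lambda-\Lambda A=T_jP-PT_j$. Hence, on each summand and with $\rho=(S_0\pm i)^{-1}$,
$$
S_0D_0-D_0S_0=AP-PA,\qquad D_0\rho=\rho D_0+\rho(AP-PA)\rho .
$$
Since $AP-PA$ is bounded, the second identity holds on all of $\operatorname{Dom}D_0$. This gives (V1) for $(S_0,D_0)$. The first identity shows that their commutator is bounded on $\mathcal F$.

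Now tensor $X_0$ and $\mathcal X_0$ with $\mathbb C^2$. Take $\gamma=1\otimes\sigma_3$, $S=S_0\otimes\sigma_1$, and the connection $\nabla\otimes\sigma_3$. Then $D=D_0\otimes\sigma_3$, and (V1) and (V2) hold. We identify $X_0$ with the even part of $X$.

The vectors $e_n$ are bounded in $W$. So the series defining $\nabla$ also defines $\nabla^S$, and $(\nabla,\nabla^S)$ is a $C^2$-connection.

**The second connection.** Put $x_n=e_0c_n+\varepsilon_n^{-1}e_n\in\mathcal X$. Since $P$ is bounded, the $X^S$-norm on $X_0$ is equivalent to $\|(\Lambda+i)^{-1}\cdot\|$. Hence $x_n\to e_0c$ in $X^S$. Also
$$
\nabla_Tx_n=\nabla_T(e_0)\,c_n+|e_0\rangle\,dc .
$$
So $x_n$ converges in $W$ to an element $w$ with
$$
|w\rangle=|e_0\rangle c,\qquad\nabla_Tw=\nabla_T(e_0)\,c+|e_0\rangle\,dc .
$$
Define $\nabla'=\nabla$ and
$$
\nabla'^Sx=\nabla^Sx+\big(e_0(1-\chi)\otimes\delta h-w\otimes\delta\chi\big)\langle e_0,x\rangle .
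$$
By (14), the added term is killed by $\pi_T$. So $(\nabla',\nabla'^S)$ is a $C^2$-connection. By part (a) of the theorem and (14),
$$
(R'-R)(e_0)=\nabla_T\big(e_0(1-\chi)\big)\,dh-\nabla_T(w)\,d\chi=-|e_0\rangle Q_0 .
$$
If this belonged to $X^S\otimes^h_B\mathcal J(\mathcal B_1)$, then pairing with $e_0\in\operatorname{Dom}S$ would give $Q_0\in\mathcal J(\mathcal B_1)$. This contradicts (13). ∎
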